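\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\tMS}{\tau_{\mathrm{MS}}}
\newcommand{\tR}{\tau_{\mathrm{R}}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Time scales, dissipation and sharp limits on reversible polyamorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crystallization limits the time in which a supercooled liquid can display criticality or two-liquid coexistence. Limmer and Chandler estimated that it bounds the correlation length by the cube root of the liquid's lifetime, and the interfacial free energy by the logarithm of that lifetime. Here we replace both estimates with one exact inequality for Markov dynamics. It holds for every schedule of temperature and pressure and for every freezing mechanism, and it makes no use of dynamic scaling. With $R$ the number of molecular relaxation events per nucleation event, correlation lengths equilibrated by waiting grow no faster than about $R^{1/5}$, or about $R^{1/7}$ for a diffusing conserved density. Domains formed reversibly grow no faster than $R^{1/6}$, and their interfacial free energy no faster than $R^{1/3}$. Explicit models show that these exponents are optimal. In particular, the logarithmic bound does not hold for reversible coexistence.

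\medskip\noindent\textbf{Keywords:} dissipation, nucleation, polyamorphism, supercooled, water
\end{abstract}

\section{Introduction}

The proposal that supercooled water separates into two liquids below a critical point dates from 1992~\cite{Poole}. Both liquids would be metastable, and Binder pointed out that a liquid of finite lifetime cannot equilibrate fluctuations of unlimited size~\cite{Binder}. Limmer and Chandler~\cite{LC} turned this remark into bounds on the correlation length, $\xi$, and the interfacial free energy, $\Delta F$:
\begin{equation}
\xi/a<(\tMS/\tR)^{1/3},\qquad
\Delta F<\ln(\tMS/\tR)+\tfrac14\ln(\tR/\tau_{\rm o}).
\label{eq:LC}
\end{equation}
Here $\tMS$ is the metastable lifetime, $\tR$ is the structural relaxation time, and $a$ and $\tau_{\rm o}$ are a molecular length and time. All energies are in units of $k_{\rm B}T$. The first bound assumes dynamic scaling with exponent $z\approx3$. The second assumes that coexisting liquids must interconvert by spontaneous barrier crossing. Both concern a liquid held at fixed conditions.

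The argument was debated at the time~\cite{Exchange}. Simulations have since located a liquid-liquid critical point in realistic models~\cite{Debenedetti,Sciortino} and examined liquid-liquid interfaces~\cite{Singh}. Experiments now reach the relevant conditions by rapid heating and decompression~\cite{Kim,You}, and whether they probe reversible behavior is disputed~\cite{Pabst}. To our knowledge, however, Eq.~(\ref{eq:LC}) has been neither proved nor replaced, and it does not address a driven liquid.

We show that a single inequality covers all these situations. It involves $\tMS/\tR$, the dissipation, and the fraction of samples that escape freezing. For a sample of $N$ molecules it can also be written in terms of $R=N\tMS/\tR$, which is a material property whenever nucleation determines the lifetime. Table~\ref{tab} lists the consequences. The cube root of Ref.~\cite{LC} becomes a theorem for reversible preparation, although it is not the general law for equilibration by waiting. The logarithm is replaced by a power.

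\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
Quantity & power of $\tMS/\tR$ & power of $R$\\
\hline
$\xi$, equilibrated by waiting & $1/(2-\eta)$ & $1/(5-\eta)$\\
the same, for a diffusing conserved density & $1/(4-\eta)$ & $1/(7-\eta)$\\
$\xi$ or domain size, reached reversibly & $1/3$ & $1/6$\\
$\Delta F$ of a compact domain formed reversibly & $2/3$ & $1/3$\\
\hline
\end{tabular}
\caption{Exponents of the upper bounds. The static exponent $\eta$ is about $0.036$ in the Ising class. A Gaussian model ($\eta=0$) attains the first two rows, and the third up to logarithms. An Ising model comes arbitrarily close to the last two.}
\label{tab}
\end{table}

The closest earlier results concern systems that do not freeze. For those, the first two entries of the middle column correspond to classical bounds on dynamic exponents~\cite{Kawasaki,Halperin}, the first of which has been sharpened to $z\ge2$ for the spectral gap~\cite{Masaoka}. Our inequality extends thermodynamic speed limits~\cite{Shiraishi,Vo} to an ensemble selected by survival. A different relation, between stationary dissipation and escape rates, is given in Ref.~\cite{Falasco}. The dissipation on approaching a critical point has been treated by scaling and linear response in Ref.~\cite{Basri}.

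Section 2 derives the inequality and applies it to critical fluctuations. Section 3 applies it to interfaces and constructs a liquid that nearly saturates it. Section 4 returns to water, and the Appendix supplies the calculations for the two models.

Our subject is what time scales imply. The models establish that the bounds cannot be improved without further information. They are not models of water, and nothing below decides whether water has a second critical point.

\section{Time scales, dissipation and length scales}

\subsection{Lifetime and relaxation time of a driven liquid}

Divide the sample into $N$ cells of molecular volume $v=a^3$. Its state $x$ evolves by Markov jumps with rates $w(x,y)$. The rates may vary in time, piecewise continuously, through any prescribed schedule of temperature, pressure and fields. We write sums over finitely many states. For continuous variables with bounded total jump rate, the sums become integrals.

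Some states are designated as frozen, and a run ends when it enters one. The criterion is arbitrary: it may be one postcritical nucleus, or a given crystalline fraction. Between liquid states we require only that $w(x,y)>0$ if and only if $w(y,x)>0$. Let $P$ be the probability of remaining liquid through a run of duration $t$. \emph{Angle brackets denote averages over these surviving runs.}

The dissipation of a surviving run is defined in the usual way~\cite{Seifert},
\begin{equation}
\omega=\ln\frac{\pi_0(x_0)}{\pi_t(x_t)}+\sum_{\text{jumps }x\to y}\ln\frac{w(x,y)}{w(y,x)}.
\end{equation}
Here $\pi_0$ is the initial distribution, and $\pi_t$ may be any positive normalized distribution of liquid states. With detailed balance, and with $\pi_0$ and $\pi_t$ the initial and final Boltzmann distributions restricted to liquid states, $\omega$ is the reduced work minus the change of reduced free energy. It then vanishes identically at fixed conditions.

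Let $m_i$ be a variable of order one in cell $i$, such as its density, energy or tetrahedrality. We measure the activity of a run by
\[
K=\sum_{\text{jumps }x\to y}\Big(\sum_i|m_i(y)-m_i(x)|\Big)^2,
\]
and define the two time scales and their ratio by
\begin{equation}
\langle K\rangle=\frac{2Nt}{\tR},\qquad P=e^{-t/\tMS},\qquad R=\frac{N\tMS}{\tR}.
\label{eq:times}
\end{equation}
For single-cell moves at equilibrium, with $m_i$ of unit variance, $1/\tR$ is the initial decay rate of the autocorrelation function of $m_i$. Under driving, $1/\tR$ and $1/\tMS$ are rates averaged over the run. If freezing occurs by nucleation at rate $J$ per unit volume, then $\tMS=1/(JNv)$, and $R=1/(Jv\tR)$ does not depend on the size of the sample.

\subsection{How much a liquid can change before it freezes}

Partition the sample into $B$ blocks of $n=N/B$ cells, where $B=1$ is allowed. Let $\Delta M_b$ be the net change during the run of the sum of $m_i$ over block $b$, and put
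\[
X=\frac1B\sum_b\langle|\Delta M_b|\rangle,\qquad
\Sigma=\frac{\langle\omega\rangle}{B},\qquad
\Lambda=\ln2+\frac1B\ln\frac1P .
\]
Our main result is
\begin{equation}
X^2\le\frac{nt}{\tR}\Big(\sqrt{\Lambda}+\sqrt{\Lambda+\Sigma}\Big)^2
=G\,n\,\frac{\tMS}{\tR}\le GR,
\label{eq:main}
\end{equation}
where $G=\ln(1/P)\,(\sqrt\Lambda+\sqrt{\Lambda+\Sigma})^2$. If half of the runs survive and each block dissipates at most $k_{\rm B}T$, then $G<5.2$.

To prove it, we first establish an inequality for exponential averages. Let $M$ be any function of the state, and let $K_M=\sum_{\rm jumps}[M(y)-M(x)]^2$. For real $\lambda$, $0<\alpha<1$ and $c_\alpha=2\sqrt{\alpha(1-\alpha)}$, we claim that
\begin{equation}
P\,\Big\langle\exp\big(c_\alpha\lambda\,\Delta M-\tfrac12\lambda^2K_M-\alpha\omega\big)\Big\rangle\le1 .
\label{eq:exp}
\end{equation}
Subtracting the realized sum of squares is a device borrowed from the theory of self-normalized martingales~\cite{Pena}.

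Give each path the initial weight $\pi_0(x_0)^{-\alpha}$. At each jump $x\to y$, multiply the weight by $[w(y,x)/w(x,y)]^\alpha\exp(c_\alpha\psi_{xy}-\psi_{xy}^2/2)$, where $\psi_{xy}=\lambda[M(y)-M(x)]$. Let $u(x)$ be the expected weight carried by paths that have not frozen and are now at $x$. Initially $u=\pi_0^{1-\alpha}$, and the left side of Eq.~(\ref{eq:exp}) is $\sum_xu(x)\pi_t(x)^\alpha$ at time $t$. The weight obeys
\[
\dot u(y)=\sum_xu(x)\,w(x,y)^{1-\alpha}w(y,x)^\alpha e^{c_\alpha\psi_{xy}-\psi_{xy}^2/2}
-u(y)\Big[\sum_xw(y,x)+w_{\rm fr}(y)\Big],
\]
where the sums run over liquid states and $w_{\rm fr}(y)\ge0$ is the freezing rate.

Put $\rho=u^{1/(1-\alpha)}$, so that $(1-\alpha)\sum_y\dot\rho(y)=\sum_y\rho(y)^\alpha\dot u(y)$. Freezing contributes $-\sum\rho\,w_{\rm fr}\le0$ to this sum. For a pair of liquid states, write $f_+=\rho(x)w(x,y)$, $f_-=\rho(y)w(y,x)$ and $\psi=\psi_{xy}$. The pair contributes
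\[
e^{-\psi^2/2}\big(f_+^{1-\alpha}f_-^{\alpha}e^{c_\alpha\psi}+f_-^{1-\alpha}f_+^{\alpha}e^{-c_\alpha\psi}\big)-f_+-f_- .
\]
This is nonpositive if $f_+f_-=0$. Otherwise, with $e^{2\theta}=f_+/f_-$, it equals
\begin{equation}
2\sqrt{f_+f_-}\,\Big\{e^{-\psi^2/2}\cosh\big[(1-2\alpha)\theta+c_\alpha\psi\big]-\cosh\theta\Big\}.
\label{eq:pair}
\end{equation}
Because $(1-2\alpha)^2+c_\alpha^2=1$, the argument in square brackets has magnitude at most $\sqrt{\theta^2+\psi^2}$. The function $\ln\cosh\sqrt y$ has slope at most $1/2$, so $\cosh\sqrt{\theta^2+\psi^2}\le e^{\psi^2/2}\cosh\theta$. Hence (\ref{eq:pair}) is nonpositive, and $\sum\rho$ never exceeds its initial value of one. H\"older's inequality then gives $\sum u\,\pi_t^\alpha\le(\sum\rho)^{1-\alpha}(\sum\pi_t)^\alpha\le1$, which is Eq.~(\ref{eq:exp}).

Now apply Eq.~(\ref{eq:exp}) to the $2^B$ functions $M=\sum_b\pm M_b$, each of which has $K_M\le K$. For every run, one choice of signs gives $\Delta M=\sum_b|\Delta M_b|$. Summing over all choices therefore yields
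\[
\Big\langle\exp\Big(c_\alpha\lambda\sum_b|\Delta M_b|-\tfrac12\lambda^2K-\alpha\omega\Big)\Big\rangle\le\frac{2^B}{P}=e^{B\Lambda}.
\]
By Jensen's inequality and Eq.~(\ref{eq:times}),
\[
c_\alpha\lambda X-\lambda^2nt/\tR\le\Lambda+\alpha\Sigma .
\]
Taking $\lambda=0$ and $\alpha\to1$ shows that $\Lambda+\Sigma\ge0$. Maximizing over $\lambda$ gives
\[
X^2\le\frac{nt}{\tR}\Big(\frac{\Lambda}{\alpha}+\frac{\Lambda+\Sigma}{1-\alpha}\Big),
\]
and minimizing over $\alpha$ gives Eq.~(\ref{eq:main}).

No property of $w_{\rm fr}$ was used. The result therefore holds even if critical fluctuations promote nucleation, so that the survivors are a strongly biased sample.

\subsection{Largest length scale of critical fluctuations}

Consider first a liquid that starts in restricted equilibrium and is left at fixed conditions. Take $B=1$. Then $\Sigma=0$, and $\chi=X^2/N$ measures the susceptibility that the run actually samples. For example, if the initial and final values of $M=\sum_im_i$ are independent, $\chi$ equals $\Var M/N$ for a distribution with two sharp equal peaks, and $(4/\pi)\Var M/N$ for a Gaussian. Equation~(\ref{eq:main}) states that
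\begin{equation}
\chi\le G\,\tMS/\tR,\qquad N\chi\le GR .
\label{eq:chi}
\end{equation}
To convert to a length we use static scaling. Fluctuations of range $\xi$ are sampled when $\chi$ is of order $(\xi/a)^{2-\eta}$, and they fit in the sample when $N\ge(\xi/a)^3$. At fixed $P$, therefore,
\begin{equation}
\xi/a\lesssim(\tMS/\tR)^{1/(2-\eta)},\qquad \xi/a\lesssim R^{1/(5-\eta)} .
\label{eq:A}
\end{equation}

Suppose next that each move only transfers $m$ between two neighboring cells. Use the Fourier mode $M=\sqrt2\sum_im_i\cos(\mathbf k\cdot\mathbf r_i)$, for which $K_M\le(ka)^2K/2$. The same derivation gives Eq.~(\ref{eq:chi}) with the additional factor $(ka)^2/2$ on the right. Choosing $k$ of order $1/\xi$, we find
\begin{equation}
\xi/a\lesssim(\tMS/\tR)^{1/(4-\eta)},\qquad \xi/a\lesssim R^{1/(7-\eta)} .
\label{eq:B}
\end{equation}
The Appendix shows that a Gaussian liquid attains Eqs.~(\ref{eq:A}) and (\ref{eq:B}). The value $z\approx3$ describes advective transport~\cite{HH} and falls between these two cases. For a liquid at fixed conditions, the cube root in Eq.~(\ref{eq:LC}) is thus a statement about one transport mechanism.

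There is nevertheless a general cube-root law. Suppose that the liquid is carried from an ordinary state to a nearly critical one, and that the mean of some local variable changes on the way by $\Delta m>0$. Choose blocks of side $\xi$. Then $X\ge n\,\Delta m$, and Eq.~(\ref{eq:main}) gives
\begin{equation}
\frac{\xi}{a}\le\Big(\frac{G}{\Delta m^2}\,\frac{\tMS}{\tR}\Big)^{1/3},\qquad
\frac{\xi}{a}\le\Big(\frac{GR}{\Delta m^2}\Big)^{1/6}.
\label{eq:C}
\end{equation}
We call the passage reversible on the scale $\xi$ if it dissipates at most of order $k_{\rm B}T$ per block. At fixed $P$, the factor $G$ is then of order one.

One could guess the second form by inserting $\tMS=1/(J\xi^3)$ into Eq.~(\ref{eq:LC}). In Eq.~(\ref{eq:C}), however, the 3 is the dimension of space, and no scaling hypothesis enters. The Appendix gives a schedule that attains both forms up to logarithms.

\section{Interfaces between reversibly formed domains}

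Suppose that a compact domain of a second liquid is formed in a block of $n$ cells, and that this changes the block average of $m$ by $\Delta m$. The same may happen in every block of a large sample. Compact means here that the interfacial free energy is at most $\sigma n^{2/3}$, where $\sigma$ is a reduced surface tension times a shape factor. With $X\ge n\Delta m$, Eq.~(\ref{eq:main}) gives
\begin{equation}
\Delta F\le\sigma\Big(\frac{G}{\Delta m^2}\,\frac{\tMS}{\tR}\Big)^{2/3},\qquad
\Delta F\le\sigma\Big(\frac{GR}{\Delta m^2}\Big)^{1/3}.
\label{eq:F}
\end{equation}

Little is gained by repeating the experiment and keeping the rare survivors. For $B=1$ we have $G\le2\Lambda(2\Lambda+\Sigma)\le(2\Lambda+\Sigma/2)^2$, and hence
\begin{equation}
P\le2\exp\Big(\frac{\Sigma}{4}-\frac{N\Delta m}{2\sqrt R}\Big).
\label{eq:P}
\end{equation}
At fixed $R$, transforming a macroscopic sample requires either extensive dissipation or exponentially many attempts.

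Equation~(\ref{eq:F}) allows far more than the logarithm in Eq.~(\ref{eq:LC}). We now show that nearly all of the allowance can be realized. Take a cube of $N=L^3$ cells, with $L$ even. Let $m_i=s_i=\pm1$ label the two liquids, with reduced energy
\begin{equation}
H=-\kappa\sum_{\langle ij\rangle}g_{ij}s_is_j-\sum_ih_is_i .
\end{equation}
The sum includes bonds to fixed spins just outside the cube. We set $g_{ij}=1$, except that $g_{ij}=1-\delta$ for the $L^2$ bonds that cross the horizontal midplane. This weakening holds an interface in place, and $\delta>0$ may be as small as one likes. Each spin undergoes heat-bath updates at unit rate.

Let $u^{\rm I}$ be the pattern with all spins $+1$, and let $u^{\rm II}$ be $+1$ above the midplane and $-1$ below it. States I and II are the equilibria at $\kappa=\kappa_0$ and $h_i=0$, with outside spins given by the respective pattern. State I is one liquid. State II is two coexisting liquids, and $\Delta F=F_{\rm II}-F_{\rm I}$ is their interfacial free energy.

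\emph{For any $0<\delta<1$ and $\varepsilon>0$ there is a $\kappa_0$, independent of $L$, such that for all large $L$ a schedule carries state I to within $o(1)$ of state II in total variation, with}
\begin{equation}
t\le N^{1+\varepsilon},\qquad \langle\omega\rangle=O(1/\ln N),\qquad \Delta F\ge(1-\delta)\kappa_0L^2 .
\label{eq:claim}
\end{equation}

The schedule goes around the critical point. It uses fields $h_i=hu_i$ aligned with the current pattern, and two values $\kappa_1$ and $h_1$ of order $\ln N$. It has seven legs:
\begin{enumerate}
\item raise $\kappa$ from $\kappa_0$ to $\kappa_1$ at $h=0$;
\item raise $h$ from $0$ to $h_1$;
\item lower $\kappa$ to $1/10$;
\item change the fields and outside spins of the lower half linearly from pattern I to pattern II;
\item[5--7.] retrace legs 3, 2 and 1 with pattern II.
\end{enumerate}
The Appendix proves the bound on $\Delta F$ and the following relaxation property. There is a time $t_0=O(N^{\varepsilon/2}\ln N)$ such that, at every point of the schedule, with $\mu$ the Boltzmann distribution there,
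\begin{equation}
\nu\le e\,\mu\quad\Longrightarrow\quad\|\nu_{t_0}-\mu\|_1=O(N^{-4}).
\label{eq:relax}
\end{equation}
Here $\nu_{t_0}$ is the distribution $\nu$ evolved for time $t_0$ at fixed parameters.

Given this property, we proceed by stepwise equilibration~\cite{Nulton}. On each leg, $H=H_0+\lambda U$ with $0\le\lambda\le1$ and $|U|\le U_*$, where $U_*$ is a constant times $N\ln N$. Advance $\lambda$ in $q=\lceil U_*\ln N\rceil$ equal steps, and wait for $t_0$ after each. Successive Boltzmann distributions differ by a factor of at most $e^{2U_*/q}\le e$. Markov evolution does not increase $\|\cdot\|_1$ distances, so the errors in Eq.~(\ref{eq:relax}) at most add. After every wait, the distribution is therefore within $O(qN^{-4})$ of equilibrium.

The equilibrium mean of $U$ is $F'(\lambda)$, so the mean reduced work on one leg is
\[
\frac1q\sum_{j=0}^{q-1}F'(j/q)+O(U_*qN^{-4}).
\]
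The function $F'$ is decreasing and $|F'|\le U_*$. The Riemann sum thus exceeds $F(1)-F(0)$ by at most $2U_*/q\le2/\ln N$. Adding the legs gives $\langle\omega\rangle=O(1/\ln N)$. The duration is $t=7qt_0\le N^{1+\varepsilon}$, which completes Eq.~(\ref{eq:claim}).

The same proof applies to the reversed schedule, so the interface can be removed and the work recovered. Moreover, $\langle e^{-\omega}\rangle=1$~\cite{Jarzynski}, so the nonnegative quantity $e^{-\omega}-1+\omega$ has vanishing mean, and $\omega\to0$ in probability. A single run measures $\Delta F$ to a small fraction of $k_{\rm B}T$.

Finally, let each cell nucleate ice at the constant rate $Jv=(\ln2)/(Nt)$. Half of the runs survive, and their statistics are those just described. Each flip adds 4 to $K$, so $\tR\ge1/2$. Thus $\tMS/\tR\le3N^{1+\varepsilon}$ and $R\le3N^{2+\varepsilon}$, and
\begin{equation}
\frac{\Delta F}{(1-\delta)\kappa_0}\ge\Big(\frac{\tMS}{3\tR}\Big)^{2/(3+3\varepsilon)},\qquad
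\frac{\Delta F}{(1-\delta)\kappa_0}\ge\Big(\frac R3\Big)^{2/(6+3\varepsilon)} .
\label{eq:lower}
\end{equation}
Since $\varepsilon$ is arbitrary, neither exponent in Eq.~(\ref{eq:F}) can be lowered.

This liquid violates the logarithmic bound by an arbitrarily large factor. It does so even if $\tMS$ is replaced by the much longer lifetime of a single cell, $R\tR$. The logarithm of Ref.~\cite{LC} estimates which barriers can be crossed spontaneously, whereas a reversible path can avoid the barrier.

\section{Discussion}

Equation~(\ref{eq:main}) has no undetermined constants, so it can be evaluated. For illustration take $P=1/2$, $\Sigma=1$, $\Delta m=1$ and $v=3\times10^{-29}\,$m$^3$. The ratio $\tMS/\tR=10^3$ of Ref.~\cite{LC} then limits a reversibly formed domain to about 5000 molecules, or 5\,nm. Experiments on films at low pressure put the largest nucleation rate near $10^{29\pm2}\,$m$^{-3}$s$^{-1}$~\cite{Xu}. With $J=10^{29}\,$m$^{-3}$s$^{-1}$ and an assumed $\tR=10^{-7}\,$s, one has $R\approx3\times10^6$, and the limit is again about 5\,nm. Because of the sixth root, a hundredfold error in $J\tR$ changes this length by only a factor of about two.

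These numbers should not be carried over to the proposed critical point. The rates that enter are those along the actual path, including at elevated pressure. In addition, $\tR$ is defined by the activity of the variable concerned, and it is shorter than the terminal relaxation time when relaxation is stretched or cooperative. Both $K$ and $P$ can be recorded in a simulation. The physical assumption that remains is a Markov description of the slow structural variables.

Within that description, the qualitative conclusion of Refs.~\cite{Binder,LC} holds for every schedule: at finite $R$, reversible two-liquid behavior has a finite range. That range grows as a power of $R$, and so does the interfacial free energy that can be measured reversibly. Time scales alone therefore give no reason to reject a free energy that grows in proportion to area, as long as it stays within Eq.~(\ref{eq:F}).

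\section*{Appendix}

\subsection*{Two liquids on a lattice}

We prove Eq.~(\ref{eq:relax}) and the bound on $\Delta F$. The tools are established ones: birth and death of contours~\cite{FFG}, comparison of Markov chains~\cite{DSC,Chen} and weak Poincar\'e inequalities~\cite{RW}. Relaxation within a single phase is studied in Refs.~\cite{GS,Galanis}. We need a version that also covers a state with an interface.

\paragraph{Defects.}
For either pattern, put $\sigma_i=u_is_i$. All outside spins are then $+1$, and bonds across the midplane have weight $g_\Pi=\pm(1-\delta)$. We allow any $|g_\Pi|\le1-\delta$. Identify each bond with the cell face that it crosses, and let $\Pi$ be the set of midplane faces. If $W$ is the set of cells with $\sigma_i=-1$, the energy above that of the pattern is $E(\partial W)+2h|W|$, where $E(S)=2\kappa\sum_{f\in S}g_f$.

Let $\Pi(W)$ be the set of midplane faces of cells in $W$. From each such face, move vertically through $W$ away from the midplane until $W$ ends. This reaches a face of $\partial W\setminus\Pi$, a different one for each column. Hence $|\partial W\cap\Pi|\le|\Pi(W)|\le|\partial W\setminus\Pi|$, and
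\begin{equation}
E(\partial W)\ge2\kappa\delta\,|\partial W\setminus\Pi|\ge\kappa\delta\,|\partial W| .
\label{eq:peierls}
\end{equation}

Say that two faces touch if they share a point. Each connected component $S$ of $\partial W$ is a closed surface and bounds a unique set $V(S)$ of cells in the cube. Define its footprint as $S\cup\Pi(V(S))$. The footprint has at most $2|S|$ faces. It is connected, because a horizontal row of cells of $V(S)$ next to the midplane ends at a face of $S$.

Group the components into clusters by joining those whose footprints touch, and call each cluster a defect, $\gamma$. It has $|\gamma|$ faces and a connected footprint of at most $2|\gamma|$ faces. It bounds a set $V(\gamma)$, with $|V(\gamma)|\le|\gamma|^{3/2}$ by the isoperimetric inequality, and its footprint contains $\Pi(V(\gamma))$. Spin configurations correspond one to one with families $\Gamma$ of defects whose footprints do not touch. At $h=0$,
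\[
\mu(\Gamma)\propto\prod_{\gamma\in\Gamma}z(\gamma),\qquad z(\gamma)=e^{-E(\gamma)}\le e^{-\kappa\delta|\gamma|},
\]
and a given defect is present with probability at most $z(\gamma)$.

There is an absolute constant $c$ such that at most $e^{cl}$ defects of size $l$ have a footprint touching a given face, and at most $e^{cl}$ have a given cell in $V(\gamma)$. For the first count, a defect is a subset of a connected set of at most $2l$ faces. For the second, the defect has faces both above and below the cell, so one lies in the cell's column within distance $2l$. We write $b=\kappa_0\delta-c$ and require $b\ge2$.

\paragraph{Interfacial free energy.}
At $\kappa=\kappa_0$ and $h=0$, a given cell lies in $W$, or a given face in $\partial W$, with probability at most $\sum_{l\ge1}e^{-bl}<1/6$. Thus each state follows its pattern, and $\langle\sigma_i\sigma_j\rangle\ge2/3$ on every bond. States I and II differ only in the sign of $g_\Pi$, so
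\[
\Delta F=\kappa_0\int_{-(1-\delta)}^{1-\delta}dg_\Pi\sum_{\langle ij\rangle\in\Pi}\langle\sigma_i\sigma_j\rangle .
\]
This lies between $(1-\delta)\kappa_0L^2$ and $2\kappa_0L^2$.

\paragraph{Legs 1 and 7.}
Here $h=0$ and $\kappa\ge\kappa_0$. Consider an auxiliary dynamics in which each defect dies at rate 1 and each allowed defect is born at rate $z(\gamma)$. It obeys detailed balance with respect to $\mu$. Run two copies with common births and deaths, and let their distance be the total size of the defects present in only one copy.

Each such defect $\gamma$ dies at rate 1. A new discrepancy arises only when a birth is blocked by an existing discrepancy. Through blocked births, $\gamma$ adds to the distance at a mean rate of at most $2|\gamma|\sum_lle^{-bl}\le|\gamma|/2$. The mean distance therefore decays at least as fast as $e^{-t/2}$, and so does the Lipschitz constant of any evolved function. Applying this to an eigenfunction shows that the spectral gap is at least $1/2$. For every function $f$, then,
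\begin{equation}
\Var_\mu f\le2\sum_\Gamma\mu(\Gamma)\sum_{\gamma\in\Gamma}[f(\Gamma)-f(\Gamma\setminus\gamma)]^2 .
\label{eq:poincare}
\end{equation}

We next remove $\gamma$ by single flips of the cells of $V(\gamma)$. Flip those above the midplane from the top layer down, then those below it from the bottom layer up, in lexicographic order within each layer. Let $Y$ be the set not yet flipped. When a cell leaves $Y$, three of its neighbors are already outside $Y$: two in its layer, and the one farther from the midplane. The three corresponding faces have $g=1$ and leave $\partial Y$, which lowers $E(\partial Y)$ by $6\kappa$. The other three faces raise it by at most $6\kappa$. Hence $E(\partial Y)\le E(\gamma)$ throughout.

Let $S'$ be the union of the other defects. The surface of an intermediate configuration is the symmetric difference of $S'$ and $\partial Y$, and its energy is
\[
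E(S')+E(\partial Y)-2E(S'\cap\partial Y).
\]
The midplane faces of $\partial Y$ lie in the footprint of $\gamma$, which $S'$ avoids. Thus $E(S'\cap\partial Y)\ge0$, and every intermediate configuration has probability at least $\mu(\Gamma)$.

The Dirichlet form of the heat-bath dynamics is
\[
\mathcal E(f)=\sum_{\{x,y\}}\frac{\mu(x)\mu(y)}{\mu(x)+\mu(y)}\,[f(x)-f(y)]^2,
\]
where the sum is over pairs that differ by one flip. Along the removal path, each coefficient is at least $\mu(\Gamma)/2$. By the Cauchy--Schwarz inequality, $\mu(\Gamma)[f(\Gamma)-f(\Gamma\setminus\gamma)]^2$ is at most $2|V(\gamma)|$ times the part of $\mathcal E(f)$ on that path. The defect $\gamma$ and one oriented step of the path determine $\Gamma$, and the flipped cell lies in $V(\gamma)$. Defects of size at most $l_*$ therefore contribute at most
\[
8\sum_{l\le l_*}l^{3/2}e^{cl}\,\mathcal E(f)\le e^{c'l_*}\mathcal E(f)
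\]
to the right side of Eq.~(\ref{eq:poincare}), where $c'>0$ is another absolute constant. The expected number of larger defects is at most $N\sum_{l>l_*}e^{-bl}\le Ne^{-bl_*}$. Thus, whenever $0\le f\le e$,
\begin{equation}
\Var_\mu f\le e^{c'l_*}\mathcal E(f)+2e^2Ne^{-bl_*}.
\label{eq:weak}
\end{equation}

Take $f_t=\nu_t/\mu$. It remains between $0$ and $e$, and $d\Var_\mu f_t/dt=-2\mathcal E(f_t)$. Integrating with Eq.~(\ref{eq:weak}) gives
\[
\|\nu_t-\mu\|_1^2\le\Var_\mu f_t\le e^2\big[\exp(-2te^{-c'l_*})+2Ne^{-bl_*}\big].
\]
Choose $l_*=\lceil9\ln N/b\rceil$ and $t_0=10\,e^{c'l_*}\ln N$. The right side is then $O(N^{-8})$ at $t=t_0$, which is Eq.~(\ref{eq:relax}). Fixing $\kappa_0$ so that $b\ge\max(2,18c'/\varepsilon)$ gives $t_0=O(N^{\varepsilon/2}\ln N)$.

\paragraph{The other legs.}
Set $\kappa_1=(c+6\ln N)/\delta$ and $h_1=3\ln N$. On legs 2 and 6, the total weight of configurations other than the pattern, relative to that of the pattern, is at most $\exp[\sum_\gamma z(\gamma)]-1=O(N^{-5})$. On legs 3 and 5, Eq.~(\ref{eq:peierls}) bounds it by $(1+e^{-2h_1})^N-1=O(N^{-5})$. The condition $\nu\le e\mu$ is preserved in time. Both $\nu_{t_0}$ and $\mu$ are therefore concentrated on the pattern to this accuracy, and Eq.~(\ref{eq:relax}) follows.

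On leg 4, changing one neighbor alters a heat-bath probability by at most $\tanh(1/10)$, whatever the fields. The coupling argument, now with the number of differing spins as the distance, gives a gap of at least $1-6\tanh(1/10)>0.4$. Since $t_0\ge10\ln N$, Eq.~(\ref{eq:relax}) holds here too.

\subsection*{A Gaussian liquid near criticality}

Take real variables $\phi_i$ on a periodic cube of side $L$, with $H=\frac12\phi\cdot A\phi$ and $A=r-\nabla^2$. The eigenvalues of $A$ are $r+\hat k^2$, where $\hat k^2$ denotes an eigenvalue of the lattice operator $-\nabla^2$. Here $\xi/a=r^{-1/2}$ and $\eta=0$. For $L^{-2}\le r\le1$, comparison of sums with integrals gives
\[
\sum_k(r+\hat k^2)^{-1}=O(N),\qquad \sum_k(r+\hat k^2)^{-2}=O(Nr^{-1/2}).
\]
In each case below, freezing occurs at the constant total rate $(\ln2)/t$, so that $P=1/2$ and $\tMS=t/\ln2$.

\paragraph{Fixed conditions.}
Let $r=L^{-2}$ and $m_i=\phi_i$. For nonconserved dynamics, resample each $\phi_i$ from its conditional distribution at unit rate. The conditional mean of $M=\sum_i\phi_i$ then decays at the rate $\Omega=r/(r+6)$. For conserved dynamics, resample each neighboring pair at fixed sum, again at unit rate. The longest nonuniform Fourier mode $M$ then decays at the rate $\Omega=\hat k^2(r+\hat k^2)/(2r+14)$. These rates are of order $L^{-2}$ and $L^{-4}$. In both cases $\Var M$ is of order $NL^2$, and $1/\tR=O(1)$ because $\langle\phi_i^2\rangle$ is bounded.

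At $t=1/\Omega$ we have $\langle\Delta M^2\rangle=2(1-e^{-1})\Var M$. Also $\langle\Delta M^4\rangle\le48(\Var M)^2$, because $M$ is Gaussian at each end of the run. H\"older's inequality gives
\[
X^2\ge\langle\Delta M^2\rangle^3/\langle\Delta M^4\rangle\ge\Var M/25 .
\]
Fluctuations of range $\xi=La$ are thus sampled with $\tMS/\tR=O(L^2)$ and $R=O(L^5)$ in the first case, and with $\tMS/\tR=O(L^4)$ and $R=O(L^7)$ in the second. These attain Eqs.~(\ref{eq:A}) and (\ref{eq:B}).

\paragraph{Reversible approach.}
Use the nonconserved dynamics, with $L$ a power of two. Start in equilibrium at $r=1$ and lower $r$ to $L^{-2}$. Write the covariance of $\phi$ as $A^{-1}-D$. An update of cell $i$ maps $D$ to $T_iDT_i^{\mathsf T}$, where $T_i=1-e_ie_i^{\mathsf T}A/(r+6)$ and $e_i$ is a unit vector. Updates and decreases of $r$ both preserve $0\le D\le A^{-1}$, in the sense of quadratic forms.

At fixed $r$, the matrix obeys $\dot D=\mathcal LD=\sum_i(T_iDT_i^{\mathsf T}-D)$, and this evolution preserves the ordering of matrices. Direct calculation gives
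\[
\mathcal LA^{-1}=-\frac{1}{r+6}\le-\frac{r}{r+6}A^{-1}.
\]
A wait of $2(r+6)r^{-1}\ln N$ therefore ensures $D\le N^{-2}A^{-1}$. We wait this long after every step.

For a step from $r$ to $r-\Delta r$, put $y_k=\Delta r/(r+\hat k^2)$. If all $y_k\le1/2$, the mean dissipation of the step is
\[
\tfrac12\sum_k[-\ln(1-y_k)-y_k]+\tfrac12\Delta r\operatorname{tr}D
\le\tfrac12\sum_k\big(y_k^2+N^{-2}y_k\big).
\]
Divide the interval from $r$ to $r/2$ into $\lceil Nr^{3/2}\ln^2N\rceil$ equal steps. This halving dissipates $O(1/\ln^2N)$ and takes a time $O(Nr^{1/2}\ln^3N)$. Summing over the $2\log_2L$ halvings gives $\langle\omega\rangle=O(1/\ln N)$ and $t=O(N\ln^3N)$.

The mean of $m_i=\phi_i^2$ changes by an amount of order one. Given the sequence of updates, $\phi$ is a centered Gaussian with covariance at most $A^{-1}$. Its local fourth moments are thus bounded, and $1/\tR=O(1)$. The correlation length $\xi=La$ is therefore reached reversibly with $\tMS/\tR=O(L^3\ln^3L)$ and $R=O(L^6\ln^3L)$. This attains Eq.~(\ref{eq:C}) up to logarithms.

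\end{document}
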